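\documentclass[11pt]{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][]{\par\noindent{\bf Proof#1:\ }}{\hfill$\Box$\par\medskip}

\newcommand{\Prob}[1]{{\bf P}\left(#1\right)}
\newcommand{\E}{{\bf E}}
\newcommand{\Un}{\Phi^{\sf unif}}
\newcommand{\Pl}{\Phi^{\sf plant}}
\newcommand{\Sa}{\Phi^{\sf sat}}
\newcommand{\LSe}{LS$^{=}$}
\newcommand{\one}{{\bf 1}}
\let\vr=\varrho
\let\la=\lambda
\let\ve=\varepsilon

\begin{document}
\title{Local Search on planted SAT at constant density:\\ a phase transition at $8^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local search that accepts only improving flips needs clause-to-variable ratio $\frac76\ln n$ to solve a random planted 3-CNF. We show that the transition moves to a constant ratio once flips that leave the number of satisfied clauses unchanged are accepted too, and we determine the exponential order of this constant for $k$-SAT. If the ratio is at least $K8^k$, with $K$ an absolute constant, then local search with sideways moves and GSAT find a solution in nearly linear time, from every assignment that agrees with the planted one on half of the variables. Simulated annealing and the $(1+1)$ evolutionary algorithm succeed in polynomial time, and the same results hold for random formulas conditioned on being satisfiable. If $k$ is large and the ratio lies between $2^k$ and $(8-\eta)^k$, then at every temperature the Metropolis process on a planted formula needs exponential time from some such assignment. Above an explicit temperature, simulated annealing needs exponential time from a random assignment, whatever the cooling schedule. Since a majority vote followed by local search succeeds from ratio $Kk^24^k$ on, there is an exponentially wide range of ratios where planted $k$-SAT is easy and such annealing fails.
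\end{abstract}

\section{Introduction}

An instance of $k$-SAT is a conjunction of clauses over $n$ Boolean variables, each clause a disjunction of $k$ literals. The \emph{density} of the instance is the number of clauses per variable. The problem is NP-complete for $k\ge3$, yet large random instances are routinely solved by heuristics that keep one assignment and flip one variable at a time. Random instances with a linear number of clauses are the standard test for these heuristics. For planted instances, however, their success has been proved only when the density grows at least like $\ln n$. This paper treats constant density.

\paragraph{The distribution.}
A uniformly random $k$-CNF of density above $2^k\ln2$ is unsatisfiable with high probability (whp). There are two usual ways to obtain dense formulas that have solutions. In the \emph{planted} distribution an assignment is fixed, and the clauses are drawn at random from those it satisfies. In the \emph{satisfiable} distribution a uniformly random formula is conditioned on having a solution. The \emph{agreement} of an assignment is the fraction of variables on which it coincides with the planted assignment. In the second model a uniformly random solution plays the role of the planted one.

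Both distributions can be solved in polynomial time when the density is a large constant. For planted 3-SAT this was shown by Flaxman \cite{Fla}, who adapted the colouring algorithm of Alon and Kahale \cite{AK}. Other algorithms appear in \cite{FV,KV,FMV}, and the satisfiable distribution was treated by Coja-Oghlan, Krivelevich and Vilenchik \cite{CKV}. These algorithms use a spectral step, a majority vote, message passing or moves that change many variables. They do not explain the success of plain single-flip search.

\paragraph{The algorithm.}
The \emph{gain} of a flip is the decrease in the number of unsatisfied clauses that it causes. Strict Local Search makes flips of positive gain for as long as there are any. We study the following relatives of it.
\begin{itemize}
\item \emph{Local Search with sideways moves} (\LSe) picks a uniformly random variable and flips it if the gain is nonnegative.
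\item \emph{GSAT} \cite{SLM} flips a variable chosen uniformly from those of maximal gain. We use no restarts.
\item The $(1+1)$ \emph{evolutionary algorithm} (EA) flips each variable independently with probability $1/n$, and keeps the result unless it has more unsatisfied clauses.
\item The \emph{Metropolis process} at inverse temperature $\beta$ picks a uniformly random variable and flips it with probability $\min(1,e^{\beta g})$, where $g$ is the gain. For $\beta=\infty$ it is \LSe. \emph{Simulated annealing} (SA) starts from a uniformly random assignment and makes Metropolis steps according to a \emph{cooling schedule} $\beta_1\le\beta_2\le\cdots$ fixed in advance.
\end{itemize}

Koutsoupias and Papadimitriou \cite{KP} proved that strict Local Search solves planted 3-SAT of density linear in $n$. Bulatov and Skvortsov \cite{BS} found its threshold: it succeeds above density $\frac76\ln n$ and fails between any constant and $\frac76\ln n$. Skvortsov \cite{Skv} then showed that GSAT succeeds at density $\kappa\ln n$ for every $\kappa>0$. Doerr, Neumann and Sutton \cite{DNS} proved that EA solves planted and satisfiable $k$-SAT when the density is at least logarithmic. At large constant density the pure random walk takes exponential time on planted 3-SAT \cite{ABS}. To our knowledge, none of the algorithms listed above was known to solve planted instances of large constant density.

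In the other direction, Metropolis-type processes are known to fall short of the best algorithms for planted clique \cite{CMZ} and for tensor PCA \cite{BGJ}. Angelini and Ricci-Tersenghi \cite{ART} gave numerical and heuristic evidence that simulated annealing is suboptimal for sparse planted constraint satisfaction problems as well.

\paragraph{Our contribution.}
We show that these algorithms have a phase transition at constant density, and that for $k$-SAT it lies at $8^{k+o(k)}$. Throughout, $\vr$ is the density and $\la=\vr/(2^k-1)$. A typical assignment leaves about $\la n$ clauses unsatisfied.

\begin{theorem}\label{the:main}
There is an absolute constant $K$ for which the following holds.

\smallskip\noindent
(1) Let $k\ge3$, $K8^k\le\vr\le\ln^2n$ and $\delta=60/(k\la)$. Whp a planted or satisfiable formula is such that each of the following happens with probability $1-o(1)$.
\begin{itemize}
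\item[(a)] From any given assignment of agreement at least $\frac12-\frac1{4k}$, \LSe\ and GSAT find a solution in $O(n^{1+\delta}\ln^2n)$ steps, and EA finds one in $O(n^4)$ steps.
\item[(b)] From any such assignment, the Metropolis process with any $\beta\ge\la^{-1/2}$ reaches agreement $0.9$ within $20n$ steps.
\item[(c)] SA finds a solution, for any cooling schedule of length $e^{o(n)}$ whose last $n^{1+\delta}\ln^3n$ steps have $\beta\ge3\ln n$.
\end{itemize}
(2) For every $\eta>0$ there are $\kappa>0$ and $k_0$ such that for $k\ge k_0$ and constant $\vr\ge2^k$ there is $\gamma>0$ with the following property. Whp all solutions of a planted formula have agreement above $0.6$, and:
\begin{itemize}
\item[(a)] If $\vr\le8^k/k^K$, there is an assignment of agreement at least $\frac12$ from which no sequence of flips of nonnegative gain leads to a solution.
\item[(b)] If $\vr\le(8-\eta)^k$, then SA with any cooling schedule bounded by
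\[
\beta_*=\frac{\kappa\sqrt k}{\ln k}\,\la^{-1/2}
\]
keeps agreement at most $0.6$ for $e^{\gamma n}$ steps, with probability at least $1-e^{-\gamma n}$.
\item[(c)] If $\vr\le(8-\eta)^k$, then for every $\beta\in[0,\infty]$ there is an initial assignment of agreement at least $\frac12$ from which the Metropolis process does the same.
\end{itemize}
\end{theorem}

A uniformly random initial assignment whp satisfies the condition in (1a) and (1b). For $k=3$ the theorem therefore replaces the logarithmic densities of \cite{BS,Skv,DNS} by a constant. The bound $\vr\le\ln^2n$ only keeps the error terms simple. Parts (1a) and (2a) locate, up to a factor polynomial in $k$, the density at which the half of the cube nearer to the planted assignment becomes free of traps. Parts (1b) and (2b) apply to one and the same algorithm, the Metropolis process at $\beta=\la^{-1/2}$ with a random start. Its time to reach agreement $0.9$ jumps from exponential to linear at density $8^{k+o(k)}$.

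The formulas on which annealing fails need not be hard.

\begin{theorem}\label{the:majority}
Let $k\ge3$ and $Kk^24^k\le\vr\le\ln^2n$. Give each variable the value that satisfies more of its occurrences. Started from this assignment, \LSe\ and GSAT whp solve a planted or satisfiable formula in $O(n^{1+\delta}\ln^2n)$ steps.
\end{theorem}

The two exponents have a simple origin. The planted assignment biases the occurrences of a variable by $\la k$, against a noise of $\sqrt{2^k\la k}$, so a majority vote needs $\la$ to be about $2^k$. The gain of a flip involves only the clauses whose other literals are false. At agreement $\frac12$ its bias is $\la k2^{1-k}$ and its noise is of order $\sqrt{\la k}$, so $\la$ must be about $4^k$.

Two limitations should be stated. The constant $K$ is large, so for $k=3$ we say nothing about densities near the satisfiability threshold. Also, for $\beta>\beta_*$, and in particular for \LSe, we prove failure only from a suitably chosen start. We expect that a random start fails too, but this remains open.

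The proof of success uses a \emph{core} of well supported variables, in the manner of \cite{AK,Fla,FMV}. Any run is driven to the planted values on the core, and what remains splits into components of logarithmic size. These components contain the local optima that stop strict Local Search \cite{BS}. The main new observation is that such an optimum can resist sideways moves only if some small set of variables is tied together by more clauses than it has variables, and whp no such set exists.

For failure, the difficulty is that a random start is exponentially far from equilibrium, so a bottleneck in the Gibbs measure, as in Jerrum's argument for cliques \cite{Jer}, is not enough. Reversibility shows that the process can concentrate on rare assignments only as far as its descent pays for it. We then show that every path towards the planted assignment passes through a rare assignment that is not deep enough. This step is a first moment bound on tuples of assignments, an idea taken from the overlap gap arguments of \cite{RV,BH}.

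Section~2 contains definitions and tools. Theorems~\ref{the:main}(1) and~\ref{the:majority} are proved in Section~3, and Theorem~\ref{the:main}(2) in Section~4.

\section{Preliminaries}

\paragraph{SAT.}
A clause consists of $k$ literals on distinct variables. Asymptotic notation refers to $n\to\infty$ with $k$ fixed. Put $\mu=\la n/\binom nk$. In the formula $\Un$ each of the $2^k\binom nk$ clauses $c$ occurs $N_c$ times, where the $N_c$ are independent Poisson variables of mean $\mu$. Clauses are always counted with multiplicity.

The planted formula $\Pl$ is $\Un$ conditioned on being satisfied by the all-ones assignment $\one$. In other words, the clauses without a positive literal are deleted. The expected number of clauses left is $\vr n$. Every property of $\Pl$ that we use fails with probability $O(n^{-0.9})$. When $\vr n$ is an integer, the formula has exactly $\vr n$ clauses with probability $\Omega((\vr n)^{-1/2})$. Hence our results on $\Pl$ also hold for the model of \cite{BS}, with exactly $\vr n$ independent clauses.

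To obtain the satisfiable formula $\Sa$, condition $\Un$ on being satisfiable, choose a solution uniformly at random, and rename literals so that this solution becomes $\one$. Renaming does not affect any of our algorithms. A function of formulas is \emph{increasing} if adding a clause never decreases it.

\begin{lemma}\label{lem:transfer}
(1) The law of $\Sa$ has a density $D$ with respect to the law of $\Pl$. The function $D$ is increasing and $D\le2^n$.

(2) If $f\ge0$ is increasing and does not depend on the signs of literals, then $\E f(\Pl)$ and $\E f(\Sa)$ are at most $\E f(\Un)$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of solutions. A given solution is chosen with probability $1/Z$, and the law of $\Un$ is invariant under renaming. So $D=Z^{-1}/\E Z^{-1}(\Pl)$. Since $Z$ is decreasing and $1\le Z\le2^n$, this proves (1). Being satisfiable and being satisfied by $\one$ are decreasing events, so (2) follows from Harris' inequality.
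\end{proof}

\paragraph{Local search.}
For $x\in\{0,1\}^n$ let $H(x)$ be the number of unsatisfied clauses, and let $a(x)$ be the agreement of $x$, that is, its fraction of ones. Following \cite{BS}, we say that a clause \emph{votes} for the variable $v$ to be 1 if it contains the literal $v$ and its other literals are false at $x$. Votes for 0 are defined in the same way with the literal $\overline v$. The \emph{pull} $p_v(x)$ is the number of votes for 1 minus the number of votes for 0. The gain of flipping $v$ is $p_v(x)$ if $x_v=0$, and $-p_v(x)$ if $x_v=1$. A clause \emph{supports} $v$ if $v$ is its only positive literal. Thus $p_v(\one)$ is the number of clauses supporting $v$.

On each set of $k$ variables exactly one clause is unsatisfied by $x$. That clause is excluded from $\Pl$ exactly when $x$ is 1 on the whole set. Counting votes in the same way, we get for $\Pl$ and $a=a(x)$
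\begin{equation}\label{eq:means}
\E H(x)=\la n\left(1-\frac{\binom{an}k}{\binom nk}\right)\ge\la n(1-a^k),
\qquad
\E p_v(x)=\la k\,\frac{\binom{an-x_v}{k-1}}{\binom{n-1}{k-1}} .
\end{equation}
The expected number of votes for each of the two values of $v$ is at most $\la k$.

The next lemma holds for every formula and is used in both directions.

\begin{lemma}\label{lem:annealing}
Let $X_0,\dots,X_T$ be a run of SA with schedule $0=\beta_0\le\beta_1\le\dots\le\beta_T<\infty$, and let $h$ be a real number. Let $A_i$ be the event that $H(X_j)\le h$ for all $j\le i$. Then
\[
\Prob{X_i=y,\ A_i}\le2^{-n}e^{\beta_i(h-H(y))}\quad\text{for all $i,y$},
\qquad
1-\Prob{A_T}\le(T+1)\,\frac{|\{y:H(y)>h\}|}{2^n}.
\]
\end{lemma}

\begin{proof}
The first bound is clear for $i=0$. Suppose it holds for $i-1$. Its left side vanishes unless $H(y)\le h$, so it stays true when $\beta_{i-1}$ is replaced by $\beta_i$. The measure $e^{-\beta_iH}$ is invariant under the $i$th step. Therefore
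\[
\Prob{X_i=z,\ A_{i-1}}\le2^{-n}e^{\beta_i(h-H(z))}\qquad\text{for every $z$.}
\]
This gives the first bound for $i$. If $H(z)>h$, the right side is at most $2^{-n}$. Summing over such $z$ and over $i$, and adding the probability that $H(X_0)>h$, gives the second bound.
\end{proof}

\paragraph{Random graphs.}
We use the following standard facts about independent Poisson variables $N_c$ of mean $\mu$; see \cite{LP}. Let $Y=\sum_cw_cN_c$ with $|w_c|\le b$, and let $V\ge\mu\sum_cw_c^2$. Bernstein's inequality states that for $u>0$
\begin{equation}\label{eq:bernstein}
\Prob{Y\ge\E Y+u},\ \Prob{Y\le\E Y-u}\ \le\ \exp\left(-\frac{u^2}{2V+2bu/3}\right).
\end{equation}
If all $w_c$ are nonnegative, then also
\begin{equation}\label{eq:lower}
\Prob{Y\le\E Y-u}\le e^{-u^2/(2V)}.
\end{equation}
A Poisson variable of mean $m$ is at least $u\ge m$ with probability at most $(em/u)^u$. Write $\Phi+c$ for $\Phi$ with one more copy of $c$. The Mecke formula is $\E[N_cf(\Phi)]=\mu\,\E f(\Phi+c)$, and it can be iterated for tuples of clauses. The Poincar\'e inequality is ${\rm Var}\,f\le\mu\sum_c\E(f(\Phi+c)-f(\Phi))^2$.

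Two variables are \emph{adjacent} if they occur in a common clause. A clause \emph{ties} a set of variables if it contains at least two of them. Let $K_0$ be a sufficiently large absolute constant, and put
\[
\theta=\frac1{110k^22^k},\qquad L=\frac{40\ln n}{k\la}.
\]

\begin{lemma}\label{lem:sparse}
Let $\la\ge K_0k^22^k$. With probability $1-O(n^{-0.9})$, in $\Pl$ and in $\Sa$:

(1) every nonempty set of $s\le2\theta n$ variables is tied by fewer than $\la s/20$ clauses;

(2) every set of $s\le L$ variables is tied by at most $s$ clauses.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer}(2) it suffices to consider $\Un$. There the number of clauses tying a given set of size $s$ is Poisson with mean at most $2^k\la k^2s^2/(2n)$.

(1) Put $y_s=10e\,2^kk^2s/n$, so that $y_s<\frac12$. A given set fails with probability at most $y_s^{\la s/20}$. The number of sets is at most $(en/s)^s\le(\la/y_s)^s$. Since $\la$ is large, the product is at most $y_s^{2s}$, and $\sum_sy_s^{2s}=O(n^{-2})$.

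(2) We may assume $L\ge1$. With $A=4\cdot2^k\la k^2$, the probability of failure is at most
\[
\sum_{s\le L}\left(\frac{en}s\right)^s\left(\frac{e\,2^k\la k^2s}{2n}\right)^{s+1}\le\frac{L^2A^{L+1}}n .
\]
Here $A^{L+1}\le A^{2L}=n^{80\ln A/(k\la)}\le n^{0.05}$.
\end{proof}

\section{Success of Local Search}

In this section the formula is $\Pl$ or $\Sa$ with $\vr\le\ln^2n$, and $a_0\in[0.4,0.9]$ is a number such that
\begin{equation}\label{eq:assumption}
\la\ge K_0k^22^k\qquad\text{and}\qquad\la a_0^{2k}\ge K_0 .
\end{equation}
We show that the search succeeds from every assignment of agreement at least $a_0$. First we confine it to a region where few variables are pulled the wrong way. Then we define the core and show that the search is driven to the planted values on it (Proposition~\ref{pro:core}). Finally we show that sideways moves finish the job (Proposition~\ref{pro:plateau}).

Put
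\[
a_1=2^{-1/k}a_0,\qquad h=\la n(1-a_0^k)+4\sqrt\la\,n,\qquad R=\{x:H(x)\le h\}.
\]
Note that $h=O(n\ln^2n)$. Call a variable $v$ \emph{weak} at $x$ if $p_v(x)\le\frac12\la k\,a(x)^{k-1}$.

\begin{lemma}\label{lem:global}
With probability $1-e^{-\Omega(n)}$ the following hold.

(1) $R$ contains every $x$ with $a(x)\ge a_0$, and every $x\in R$ has $a(x)\ge a_1$.

(2) At every $x$ with $a=a(x)\ge a_1$, fewer than $135n/(\la a^{2k})$ variables are weak.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer}(1) it suffices to show that in $\Pl$ the probability of failure is $2^{-n}e^{-\Omega(n)}$.

(1) By \eqref{eq:bernstein}, a given $x$ has $|H(x)-\E H(x)|>3\sqrt\la\,n$ with probability at most $2e^{-3n}$. So outside an event of probability $2^{n+1}e^{-3n}$, by \eqref{eq:means},
\[
|H(x)-\la n(1-a(x)^k)|\le4\sqrt\la\,n\qquad\text{for all $x$.}
\]
The first claim follows. If $x\in R$, then $a(x)^k\ge a_0^k-8/\sqrt\la\ge a_0^k/2$.

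(2) Fix $x$ and a set $U$ of at least $135n/(\la a^{2k})$ variables. Write $Y=\sum_{v\in U}p_v(x)=\sum_cw_cN_c$. Then $|w_c|\le k$ and $\mu\sum_c|w_c|\le2\la k|U|$, so we may take $V=2\la k^2|U|$. By \eqref{eq:means}, $\E Y=(1+o(1))\la ka^{k-1}|U|$. If all variables of $U$ are weak, then $Y\le\E Y-u$ with $u=\frac13\la ka^{k-1}|U|$. By \eqref{eq:bernstein} this has probability at most
\[
\exp\left(-\frac{u^2}{5\la k^2|U|}\right)=\exp\left(-\frac{\la a^{2k-2}|U|}{45}\right)\le e^{-3n}.
\]
There are at most $4^n$ pairs $(x,U)$, and $8<e^3$.
\end{proof}

Let $B_0$ be the set of variables that are weak at $\one$, that is, supported by at most $\la k/2$ clauses. Starting from $B_0$, keep adding to the set any variable that occurs in at least $\la k/8$ clauses containing a variable already in it. Let $B$ be the final set. Its complement is the \emph{core}. A core variable is supported by more than $\la k/2$ clauses, and fewer than $\la k/8$ of its clauses meet $B$. A \emph{component} is a connected component of $B$ under adjacency.

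\begin{lemma}\label{lem:components}
With probability $1-O(n^{-0.9})$ we have $|B|\le\theta n/2$, and every component has at most $L$ variables.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:sparse} and~\ref{lem:global}. Then $|B_0|\le135n/\la\le\theta n/4$. Let $S$ be either the set constructed at some stage of the process, or a component, and suppose that $0<|S|\le2\theta n$. Each variable of $S\setminus B_0$ occurs in at least $\la k/8$ clauses that tie $S$. A clause has $k$ variables, so Lemma~\ref{lem:sparse}(1) gives
\[
\frac\la8\,|S\setminus B_0|<\frac\la{20}\,|S|,\qquad\text{and hence}\qquad|S\cap B_0|>\frac{|S|}2 .
\]
In particular the process never doubles the size of $B_0$, so $|B|\le\theta n/2$. The inequality therefore applies to every component.

Consider a component $S$ of size $s$. In the incidence graph of variables and clauses there is a tree, rooted at a variable, whose nodes are the variables of $S$ and at most $s-1$ clauses. There is also a set $T\subseteq S\cap B_0$ of size $\lceil s/2\rceil$. We bound the expected number of such pairs.

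First we count the trees in $\Un$. There are at most $16^s$ plane trees with at most $2s$ nodes, and $n$ choices of the root. Given its parent, a clause node has $2^k\la k$ choices in expectation, and a variable node has at most $k$. So the expected number of trees is at most $n(16\cdot2^k\la k^2)^s$. By Lemma~\ref{lem:transfer}(2) the same bound holds for our formula.

Let $D$ be the density of our formula with respect to $\Pl$. By the Mecke formula, a possible tree with clauses $c_1,\dots,c_j$ and a set $T$ contribute
\[
\mu^j\,\E\big[D(\Phi')\cdot1\{T\subseteq B_0(\Phi')\}\big],\qquad\text{where }\Phi'=\Pl+c_1+\dots+c_j .
\]
The first factor inside the expectation is increasing and the second is decreasing. By Harris' inequality the contribution is at most $\mu^j\,\E D(\Phi')\cdot\Prob{T\subseteq B_0(\Pl)}$. Summed over possible trees, $\mu^j\,\E D(\Phi')$ is the expected number of trees, which we have just bounded. In $\Pl$ the numbers of clauses supporting different variables are independent Poisson variables of mean $\la k$. So \eqref{eq:lower} gives $\Prob{T\subseteq B_0(\Pl)}\le e^{-\la k|T|/8}$. A tree has at most $2^s$ choices of $T$, and the expected number of pairs is at most
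\[
n\left(32\cdot2^k\la k^2e^{-\la k/16}\right)^s\le ne^{-\la ks/20}.
\]
The sum over $s>L$ is at most $2/n$.
\end{proof}

From now on we fix a formula that satisfies the conclusions of Lemmas~\ref{lem:sparse}, \ref{lem:global} and~\ref{lem:components}. Let $W(x)$ be the set of core variables that $x$ sets to 0.

\begin{proposition}\label{pro:core}
For every $x\in R$, at most $|W(x)|/4$ core variables have $p_v(x)\le0$.
\end{proposition}

\begin{proof}
Write $W=W(x)$ and $a=a(x)$. Suppose first that $|W|\ge\theta n$. Then $a\in[a_1,1-\theta]$ and $(1-a)n\le|W|+|B|\le\frac32|W|$. The function $a^{2k}(1-a)$ is log-concave, so its minimum on this interval is attained at an endpoint. By \eqref{eq:assumption},
\[
\la a^{2k}(1-a)\ge\min(K_0/40,\ K_0/220)\ge810 .
\]
By Lemma~\ref{lem:global}(2), the number of weak variables is less than $(1-a)n/6\le|W|/4$. Every variable with $p_v(x)\le0$ is weak.

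Now let $|W|<\theta n$. For a core variable $v$, let $d(v)$ be the number of its clauses that contain a variable of $W$ other than $v$. If a clause of $v$ contains no other variable of $B\cup W$, it votes for $v$ at $x$ as it does at $\one$. Any other clause lowers the pull by at most one compared with $p_v(\one)$, since it can be a lost support or a vote for 0, but not both. Hence
\[
p_v(x)>\frac{\la k}2-\frac{\la k}8-d(v),
\]
and $p_v(x)\le0$ implies $d(v)>3\la k/8$. Suppose that $U$ is a set of $u=\lfloor|W|/4\rfloor+1$ core variables with $p_v(x)\le0$. The set $U\cup W$ has fewer than $5u$ and at most $2\theta n$ elements, and it is tied by more than $3\la u/8$ clauses. This contradicts Lemma~\ref{lem:sparse}(1).
\end{proof}

In particular, if $W(x)$ is empty then flipping a core variable has negative gain. A search that never goes uphill does not touch the core after that moment. Each clause meets at most one component. When $W(x)$ is empty, a clause that meets no component is satisfied. So in this case $H(x)=\sum_SH_S(x)$, where $H_S$ counts the unsatisfied clauses meeting the component $S$ and depends only on the values in $S$.

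\begin{proposition}\label{pro:plateau}
Let $W(x)$ be empty and let $S$ be a component. There is a sequence of at most $|S|$ flips of nonnegative gain, each changing a variable of $S$ from 0 to 1, after which $H_S=0$.
\end{proposition}

\begin{proof}
It suffices to find one such flip when $H_S(x)>0$. Let $Z$ be the set of variables of $S$ that are 0. Every clause has a positive literal. If the clause meets $S$ and this literal is false, then its variable lies in $B$, hence in $S$, and hence in $Z$.

An unsatisfied clause meeting $S$ therefore votes for some variable of $Z$ to be 1. Now consider a clause that votes for $v\in Z$ to be 0. Its only true literal is $\overline v$, so it votes for no other variable. Its positive literals are false, so it ties $Z$. Since $|Z|\le L$, Lemma~\ref{lem:sparse}(2) allows at most $|Z|$ such clauses. Thus
\[
\sum_{v\in Z}p_v(x)\ge1-|Z| .
\]
Pulls are integers, so some $v\in Z$ has $p_v(x)\ge0$.
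\end{proof}

It remains to show that the algorithms find these paths quickly. Recall that $\delta=60/(k\la)$, so $4^L\le n^\delta$ and $\delta<\frac12$.

\begin{proposition}\label{pro:time}
From any $x\in R$, with probability $1-o(1)$, \LSe\ and GSAT find a solution in $O(n^{1+\delta}\ln^2n)$ steps, and EA finds one in $O(n^4)$ steps.
\end{proposition}

\begin{proof}
\emph{Local Search with sideways moves.} The run stays in $R$. By Proposition~\ref{pro:core}, a step decreases $|W|$ with probability at least $3|W|/(4n)$ and increases it with probability at most $|W|/(4n)$. So $\E|W|$ shrinks by a factor of $1-1/(2n)$ or better in each step. After $4n\ln n$ steps, $W$ is empty with probability at least $1-1/n$, and then it stays empty.

For the rest of the run give each variable a Poisson clock of rate 1, so that every ring is a step. Fix a component $S$ with $H_S>0$. Until $H_S$ drops, the values on $S$ perform a random walk on a plateau of at most $2^{|S|}$ assignments, crossing every edge at rate 1. Merge all assignments with smaller $H_S$ into one additional vertex. By Proposition~\ref{pro:plateau} this vertex is at distance at most $|S|$. The commute time of such a walk equals the number of vertices times the effective resistance (see \cite{LPe}). So $H_S$ drops within expected time $|S|2^{|S|+1}$.

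There are at most $2^{|S|}$ drops. Hence from any state the expected time to reach $H_S=0$ is at most $\tau=2L4^L$. By Markov's inequality, each period of length $2\tau$ succeeds with probability at least $\frac12$. After $\lceil2\log_2n\rceil$ periods all components are solved with probability at least $1-1/n$. Whp this takes $O(n\tau\ln n)=O(n^{1+\delta}\ln^2n)$ steps.

\emph{GSAT.} By Propositions~\ref{pro:core} and~\ref{pro:plateau}, every assignment in $R$ that is not a solution has a flip of nonnegative gain. So the run stays in $R$, and it makes at most $h$ flips of positive gain. While $W$ is nonempty such a flip exists, so $W$ is empty after at most $h$ steps. From then on GSAT can be realized with the same clocks. Flips of positive gain are made instantly, by the rule of GSAT, whenever they exist. Otherwise a ringing variable is flipped if its gain is zero. On each plateau a component performs the same walk as before, and it leaves the plateau no later. The same bound follows, with at most $h$ extra steps.

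\emph{The evolutionary algorithm.} Fix $0<j\le h$ and let $\Omega=\{x:H(x)=j\}$. The restriction $Q$ of the transition matrix to $\Omega$ is nonnegative and symmetric. A given single flip is proposed with probability at least $1/(en)$. Extend a function $f$ on $\Omega$ by zero. Then
\[
\langle f,(I-Q)f\rangle\ge\frac1{en}\sum(f(y)-f(y'))^2,
\]
where the sum is over the flips $y\to y'$ of nonnegative gain that start in $\Omega$ and change a 0 to a 1.

For each $x\in\Omega$ choose a path of such flips that leaves $\Omega$ at its last step. If $W(x)$ is nonempty, take a single core flip given by Proposition~\ref{pro:core}. Otherwise take an initial part of a path given by Proposition~\ref{pro:plateau}. Each path has at most $L+1$ flips. Each flip $y\to y'$ lies on at most $2^L$ paths, because the start of such a path equals $y$ outside the component of the flipped variable, and equals $y$ if that variable is in the core. By the Cauchy--Schwarz inequality,
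\[
\|f\|^2\le M\,\langle f,(I-Q)f\rangle,\qquad\text{where }M=en(L+1)2^L .
\]
So the spectral radius of $Q$ is at most $1-1/M$. The probability of staying in $\Omega$ for $\lceil nM\rceil$ steps is at most $2^{n/2}e^{-n}$. There are at most $h$ values of $j$, and $hnM=O(n^4)$.
\end{proof}

\begin{proof}[ of Theorem~\ref{the:main}(1)]
Take $a_0=\frac12-\frac1{4k}$. Then $a_0^{2k}\ge4^{-k}/4$ and $\la\ge K4^k$, so \eqref{eq:assumption} holds if $K\ge4K_0$. Part (a) follows from Lemma~\ref{lem:global}(1) and Proposition~\ref{pro:time}.

For (b), suppose that the current agreement $a$ lies in $[a_1,0.9]$. Then $\la a^{2k}\ge K_0/4$, so at most $n/100$ variables are weak. A variable that is not weak and equals 0 is flipped whenever it is picked. One that is not weak and equals 1 is flipped with probability at most
\[
\exp\left(-\tfrac12\beta\la ka^{k-1}\right)\le\exp\left(-\sqrt\la\,a^k\right)\le\frac1{100}.
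\]
So the number of ones increases with probability at least $0.09$ and decreases with probability at most $0.02$. By Azuma's inequality, with probability $1-e^{-\Omega(n)}$ the following holds for all $i\le20n$: unless the agreement has already left $[a_1,0.9]$, the number of ones after $i$ steps is at least $a_0n+0.07i-(a_0-a_1)n/2$. Hence the agreement leaves this interval within $20n$ steps, and it does so at the top.

For (c), every assignment outside $R$ has agreement below $a_0$. Such assignments form at most an $e^{-n/(8k^2)}$ fraction of the cube. By Lemma~\ref{lem:annealing}, whp SA stays in $R$ while $\beta$ is finite, and steps with $\beta=\infty$ cannot leave $R$. In each of the last $n^{1+\delta}\ln^3n$ steps a flip of negative gain is accepted with probability at most $n^{-3}$. So whp these steps coincide with a run of \LSe, and Proposition~\ref{pro:time} applies.
\end{proof}

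\begin{proof}[ of Theorem~\ref{the:majority}]
Condition \eqref{eq:assumption} holds with $a_0=0.9$. It remains to check that the majority vote has agreement at least $0.9$. Fix a set $U$ of at least $n/10$ variables. Let $Y$ be the number of their positive occurrences minus the number of their negative ones. In $\Pl$ we have $\E Y=\la k|U|$, and \eqref{eq:bernstein} applies with $b=k$ and $V=2^k\la k^2|U|$. It gives
\[
\Prob{Y\le0}\le\exp\left(-\frac{\la|U|}{3\cdot2^k}\right)\le e^{-2n}.
\]
This outweighs the $2^n$ choices of $U$ and the factor $2^n$ from Lemma~\ref{lem:transfer}(1). So whp fewer than $n/10$ variables lack a strict positive majority.
\end{proof}

\section{Failure of Local Search}

In this section the formula is $\Pl$, the number $k$ is sufficiently large, and $\vr\ge2^k$ is constant, so that $\la\ge1$. We first show that a band of agreements slightly above $\frac12$ cannot be crossed using only assignments with few unsatisfied clauses. We then find an assignment of agreement $\frac12$ that has far fewer unsatisfied clauses still.

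Let $\ell$ be an integer with $2\le\ell\le k/(80\ln k)$, and put
\[
\ve=\frac{4\ell\ln k}k\le\frac1{20},\qquad t=4\sqrt{\la\left(\frac1\ell+\frac{\ln^2k}k\right)} .
\]
The \emph{band} is the set of $x$ with $\frac12+\ve\le a(x)\le\frac12+2\ve$. An assignment is \emph{low} if $H(x)\le(\la-2t)n$. A sequence of single flips is a \emph{crossing} if it leads from agreement below $\frac12+\ve$ to agreement above $\frac12+2\ve$.

\begin{proposition}\label{pro:barrier}
Suppose that
\begin{equation}\label{eq:signal}
\la\left(\tfrac12+2\ve\right)^k\le t .
\end{equation}
Then with probability $1-e^{-\Omega(n)}$ every crossing visits an assignment that lies in the band and is not low.
\end{proposition}

\begin{proof}
A crossing contains a path inside the band whose ends are at Hamming distance at least $\ve n-2$. Suppose that all points of such a path are low. Put $r=\lceil2n\ln k/k\rceil$. Let $x^1$ be the first point of the path, and let $x^{j+1}$ be the first point at distance at least $r$ from each of $x^1,\dots,x^j$. Since the path moves by single flips, $x^{j+1}$ is at distance exactly $r$ from one of these points. So $x^1,\dots,x^j$ lie within distance $(j-1)r$ of $x^1$. As $\ell r\le\ve n-2$, for $j<\ell$ the last point of the path is at distance at least $r$ from all of them. Thus $x^1,\dots,x^\ell$ exist.

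We have $\binom nr\le(en/r)^r\le k^r$. So the number of possible sequences $x^1,\dots,x^\ell$ is at most
\[
2^n(\ell k^r)^\ell\le\exp\left(n+3\ell n\,\frac{\ln^2k}k\right).
\]

Fix one of them, and let $Y=\sum_jH(x^j)=\sum_cw_cN_c$. Here $w_c$ is the number of the $x^j$ that do not satisfy $c$. By \eqref{eq:means} and \eqref{eq:signal}, $\E Y\ge\ell(\la-t)n$. A clause unsatisfied by both $x^i$ and $x^j$ uses only variables on which they agree. For $i\ne j$ the expected number of such clauses is at most $\la n(1-r/n)^k\le\la n/k^2$. Hence
\[
\mu\sum_cw_c^2\le\ell\la n\left(1+\frac\ell{k^2}\right)\le2\ell\la n .
\]
If all the $x^j$ are low, then $Y\le\E Y-\ell tn$. By \eqref{eq:lower} this has probability at most
\[
\exp\left(-\frac{\ell t^2n}{4\la}\right)=\exp\left(-4n-4\ell n\,\frac{\ln^2k}k\right).
\]
The union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:deep}
With probability $1-O(1/n)$ there is an assignment $y$ with $\lceil n/2\rceil$ ones and $H(y)\le(\la-\sqrt\la/40)n$.
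\end{lemma}

\begin{proof}
A Hamming ball of radius $n/4$ has at most $e^{0.563n}$ points. So we can greedily choose a set $C$ of at least $e^{n/8}$ assignments, each with $\lceil n/2\rceil$ ones, at pairwise distances at least $n/4$. The set $C$ does not depend on the formula. Let $F=\min_{x\in C}H(x)$.

Put $b=\la^{-1/2}\le1$ and $s=1-e^{-b}\ge b/2$. Let $G$ be the probability measure on $C$ proportional to $e^{-bH}$, and let $g=\max_xG(x)$. Let $u_c$ be the $G$-probability that the clause $c$ is unsatisfied. Adding a copy of $c$ changes $u_c$ to
\[
\frac{(1-s)u_c}{1-su_c}\le(1-s)u_c+su_c^2 .
\]
By the Mecke formula, with sums over the clauses that have a positive literal,
\[
\E F\le\E\sum_cN_cu_c\le\E\Big[(1-s)\,\mu\sum_cu_c+s\,\mu\sum_cu_c^2\Big].
\]
Here $\mu\sum_cu_c\le\la n$. Considering two independent samples from $G$, which either coincide or are at distance at least $n/4$, we get $\mu\sum_cu_c^2\le\la n(g+(3/4)^k)$. Therefore
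\[
\E F\le\la n-s\la n\left(1-\E g-(3/4)^k\right).
\]
If $\Prob{g>\frac12}\le\frac14$, then $\E g\le\frac58$, and we obtain $\E F\le\la n-\sqrt\la\,n/8$.

Otherwise let $\overline H$ be the plain average of $H$ over $C$. We always have $F\le\overline H$, and $\E\overline H\le\la n$. By Jensen's inequality, $\sum_{x\in C}e^{-bH(x)}\ge|C|e^{-b\overline H}$. So $g>\frac12$ implies $F\le\overline H-(n/8-1)/b$. This happens with probability more than $\frac14$, and hence $\E F\le\la n-\sqrt\la\,n/33$.

The last bound thus holds in both cases. Adding a clause raises $F$ by at most 1, and only if the clause is unsatisfied by a chosen minimizer. The Poincar\'e inequality gives ${\rm Var}\,F\le\la n$, and the lemma follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[ of Theorem~\ref{the:main}(2)]
By \eqref{eq:means}, an assignment of agreement at most $0.6$ is a solution with probability at most $\exp(-\la n(1-0.6^k))\le e^{-0.78n}$. So whp there is no such solution. Since $\frac12+2\ve\le0.6$, a run that starts below the band has to make a crossing in order to exceed agreement $0.6$. Let $y$ be the assignment from Lemma~\ref{lem:deep}.

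(a) Take $\ell=10^6$. For large $k$ we have $0.004\sqrt\la\le t\le0.005\sqrt\la$. Also
\[
\left(\tfrac12+2\ve\right)^k\le2^{-k}e^{4\ve k}=2^{-k}k^{16\ell}.
\]
If $\vr\le8^k/k^K$, then $\la\le2\cdot4^k/k^K$, and \eqref{eq:signal} holds provided $K\ge33\ell$. The assignment $y$ is low, and so is every assignment reached from it by flips of nonnegative gain. By Proposition~\ref{pro:barrier} no sequence of such flips is a crossing.

(b) We may assume $\eta<1$. Choose $\ve_0\in(0,\frac1{20}]$ with $(\frac12+2\ve_0)^2(4-\eta/2)<1$, and put
\[
\ell=\left\lfloor\frac{\ve_0k}{4\ln k}\right\rfloor,\qquad\kappa=\frac{\ve_0^2}{60}.
\]
For large $k$ we have $\ve_0/2\le\ve\le\ve_0$ and
\[
4\ln k\,\sqrt{\la/k}\le t\le5\ln k\,\sqrt{\la/k} .
\]
In particular $3t\beta_*\le\ve^2$. Since $\la\le2(4-\eta/2)^k$, the number $\sqrt\la\,(\frac12+2\ve)^k$ is exponentially small in $k$, and \eqref{eq:signal} holds.

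Put $h'=(\la+t)n$. By \eqref{eq:bernstein} each assignment has $H>h'$ with exponentially small probability. By Markov's inequality there is $\gamma_1>0$ such that, with probability $1-e^{-\Omega(n)}$, at most an $e^{-\gamma_1n}$ fraction of the assignments have $H>h'$. Fix a formula that has this property and satisfies the conclusion of Proposition~\ref{pro:barrier}.

Apply Lemma~\ref{lem:annealing} with the level $h'$. If $z$ is not low, then $h'-H(z)\le3tn$, and so
\[
\Prob{X_i=z,\ A_i}\le2^{-n}e^{3t\beta_*n}\le2^{-n}e^{\ve^2n}.
\]
By Hoeffding's inequality at most $2^ne^{-2\ve^2n}$ assignments have agreement at least $\frac12+\ve$. To exceed agreement $0.6$ within $T$ steps, the run must start at such an assignment, or leave the event $A_T$, or visit a point of the band that is not low while $A_T$ holds. The probability of this is at most
\[
e^{-2\ve^2n}+(T+1)\left(e^{-\gamma_1n}+e^{-\ve^2n}\right).
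\]
For $\gamma=\frac13\min(\gamma_1,\ve^2)$ and $T\le e^{\gamma n}$, this is less than $\frac12e^{-\gamma n}$.

(c) Keep the parameters of (b). At least half of all assignments have agreement at least $\frac12$. So for $\beta\le\beta_*$ the claim follows from the last bound by averaging over the start.

For $\beta>\beta_*$, start from $y$. When $k$ is large, every $z$ that is not low satisfies
\[
H(z)-H(y)\ge\left(\frac{\sqrt\la}{40}-2t\right)n\ge\frac{\sqrt\la}{50}\,n .
\]
If $\beta=\infty$, no such $z$ is ever reached. If $\beta$ is finite, reversibility gives
\[
\Prob{X_i=z}\le e^{-\beta(H(z)-H(y))}\le\exp\left(-\frac{\kappa\sqrt k}{50\ln k}\,n\right)\le e^{-2n}.
\]
Summing over $z$ and over $i\le e^{\gamma n}$ shows that, with probability at least $1-e^{-\gamma n}$, the run visits only low assignments. By Proposition~\ref{pro:barrier} it then makes no crossing.
\end{proof}

\end{document}
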